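\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\GR}{\Gamma_{\R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\dm}{d^{\times}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short evaluation of archimedean zeta integrals]
{A short evaluation of the archimedean zeta integrals on
${\rm SO}_{2n}\times{\rm GL}_n$ and ${\rm Sp}_{2n}\times{\rm GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishii and Stade recently computed the spherical Rankin-Selberg integrals on
${\rm SO}_{2n}(\R)\times{\rm GL}_n(\R)$ and ${\rm Sp}_{2n}(\R)\times{\rm GL}_n(\R)$.
We give a short proof of both formulas that uses no identity for Barnes integrals.
An elementary integral operator carries the spherical Whittaker function on ${\rm Sp}_{2n}(\R)$
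to the one on ${\rm SO}_{2n+1}(\R)$. To see this, it is enough to compare one second order
differential equation and one leading coefficient. The same comparison evaluates the odd orthogonal
zeta integral, and the two formulas follow.
\end{abstract}

\maketitle

\section*{Introduction}

Gelbart and Piatetski-Shapiro \cite[Part B]{GePS} constructed Rankin-Selberg integrals for split
${\rm SO}_{2n}\times{\rm GL}_n$ and for ${\rm Sp}_{2n}\times{\rm GL}_n$. At an unramified finite place,
each equals a tensor product $L$-factor divided by a symmetric square $L$-factor.
Ishii and Stade \cite{IS26} have shown that this remains true for spherical data at a real place.
Our aim is to give a simpler proof of their theorem.

Let $n\ge2$ and $\mu,\nu\in\C^n$. We write $W^A_\mu$, $W^D_\nu$ and $W^C_\nu$ for the $\rho$-shifted radial
parts of the spherical Whittaker functions on ${\rm GL}_n(\R)$, ${\rm SO}_{2n}(\R)$ and ${\rm Sp}_{2n}(\R)$,
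viewed as functions of $a\in\R_+^n$. These are the functions $\widetilde W^A_{n,\mu}$,
$\widetilde W^D_{n,\nu}$, $\widetilde W^C_{n,\nu}$ of \cite{IS26}; their normalization is recalled in
\S\ref{ss:def}. Put
\[
 \det a=a_1\cdots a_n,\qquad a^\sharp=\bigl(a_1,\dots,a_{n-1},(a_n+a_n^{-1})^{-1}\bigr).
\]
The zeta integrals are
\begin{align*}
 I^n_{\nu,\mu}(s)&=\int_{\R_+^n}W^D_\nu(a)\,W^A_\mu(a^\sharp)\,(\det a^\sharp)^s\prod_{i=1}^n\frac{da_i}{a_i},\\
 J^n_{\nu,\mu}(s)&=\int_{\R_+^n}W^C_\nu(a)\,W^A_\mu(a)\,(\det a)^s\exp(-2\pi a_n^2)\prod_{i=1}^n\frac{da_i}{a_i}.
\end{align*}
We set $\GR(s)=\pi^{-s/2}\Gamma(s/2)$ and $\GR(\alpha\pm\beta)=\GR(\alpha+\beta)\GR(\alpha-\beta)$.

\begin{thm}[Theorems \ref{thm:Sp} and \ref{thm:SO}]\label{thm:main}
Let $n\ge2$ and $\mu,\nu\in\C^n$. For ${\rm Re}(s)$ large, both integrals converge absolutely, and
\[
 I^n_{\nu,\mu}(s)=\frac{\prod_{1\le i,j\le n}\GR(s+\mu_j\pm\nu_i)}{\prod_{1\le i\le j\le n}\GR(2s+\mu_i+\mu_j)},
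 \qquad
 J^n_{\nu,\mu}(s)=\prod_{j=1}^n\GR(s+\mu_j)\cdot I^n_{\nu,\mu}(s).
\]
These formulas give the meromorphic continuation to all $s$.
\end{thm}

The proof in \cite{IS26} treats $I^n_{\nu,\mu}(s)$ first, by an induction on $n$ that requires long chains of
transformations of Barnes integrals. A closely related formula was found by Belousov, Derkachov and
Khoroshkin \cite{BDK2}, who computed the scalar product of wave functions of the ${\rm GL}_n$ and $BC_n$ Toda
chains. Once their wave function is identified with a multiple of $W^C_\nu$, the case $g=1/2$ of their result
is the formula for $J^n_{\nu,\mu}(s)$. Their argument uses the reflection operator of \cite{BDK1} and a diagram
calculus based on star-triangle and flip relations.

We avoid both calculations by passing to ${\rm SO}_{2n+1}$, whose Whittaker function $W^B_\nu$ is built from
the same elementary kernels as $W^A_\mu$. The main point is the identity
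\begin{equation}\label{eq:key}
 4^n\,W^B_\nu(x)=\int_{\R_+^n}Q_1(x,z)\exp(-\pi z_n^2/2)\,W^C_\nu(z/2)\,\dm z,
\end{equation}
where $Q_1$ is the kernel of a Baxter operator for ${\rm GL}_n$. Since $W^A_\mu$ is an eigenfunction of the
transposed operator, \eqref{eq:key} turns $J^n_{\nu,\mu}(s)$ into the zeta integral on
${\rm SO}_{2n+1}\times{\rm GL}_n$. We prove \eqref{eq:key} by observing that the two sides satisfy the same
second order equation and have the same leading coefficient. That observation also gives the two
eigenfunction identities from which the odd orthogonal integral is computed in a few lines.

Several ingredients are known. The uniqueness principle, Lemma \ref{lem:unique}, is due to Baudoin and
O'Connell \cite[Proposition 4.1]{BO}. The kernel identities behind Lemma \ref{lem:toda} go back to Gerasimov,
Lebedev and Oblezin \cite{GLO06}, \cite{GLO09}; see also Nteka \cite[\S8.1]{Nt}.
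Proposition \ref{prop:B-zeta}, and the plan of proving it by an induction with eigenfunction identities, come
from Ishii and Stade \cite{IS13}. The relation between $I^n_{\nu,\mu}$ and $J^n_{\nu,\mu}$ comes from
\cite[\S4]{IS26}; we derive it directly on the torus and use it in the opposite direction.
What we add is the use of the uniqueness principle to obtain all the required identities, and
the reduction through \eqref{eq:key}. Each ingredient is proved below. About Whittaker functions we assume
only the formulas that fix their normalization, and the Casimir equation for $W^C_\nu$.

Section \ref{sec:op} contains three lemmas on integral operators. Section \ref{sec:Wh} applies them to
Whittaker functions. The symplectic integral is evaluated in Section \ref{sec:Sp}, and the even orthogonal one
in Section \ref{sec:SO}.

\section{Formulas for integral operators}\label{sec:op}

In this section all parameters and functions are real. For $x\in\R_+^n$ we write $x^\nu=\prod_i x_i^{\nu_i}$,
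$\dm x=\prod_i 2\,dx_i/x_i$ and $\langle f,g\rangle=\int fg\,\dm x$. The space $\R_+^0$ is a point of mass one.
We put $|\nu|=\sum_i\nu_i$, $\|\nu\|^2=\sum_i\nu_i^2$ and $\phi(t)=\exp(-\pi t^2)$, so that
\[
 \int_0^\infty t^s\phi(t)\,\dm t=\GR(s)\qquad({\rm Re}(s)>0).
\]

\subsection{The operators $P_\sigma$ and $Q_\sigma$}

With $p_i=x_i/z_i$ and $q_i=z_i/x_{i+1}$, define
\begin{align*}
 P_\sigma(x,z)&=\Bigl(\frac{\det x}{\det z}\Bigr)^{\sigma}\prod_{i=1}^{n-1}\phi(p_i)\prod_{i=1}^{n-1}\phi(q_i)
 &&(x\in\R_+^n,\ z\in\R_+^{n-1}),\\
 Q_\sigma(x,z)&=\Bigl(\frac{\det x}{\det z}\Bigr)^{\sigma}\prod_{i=1}^{n}\phi(p_i)\prod_{i=1}^{n-1}\phi(q_i)
 &&(x,z\in\R_+^n).
\end{align*}
Each kernel specializes to the other:
\begin{align}
 Q_\sigma(x,(z,1))&=\phi(x_n)P_\sigma(x,z)&&(x\in\R_+^n,\ z\in\R_+^{n-1}),\label{eq:QP}\\
 P_\sigma((x,1),z)&=Q_\sigma(x,z)\phi(z_n)&&(x,z\in\R_+^n).\label{eq:PQ}
\end{align}
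We denote by $P_\sigma$ and $Q_\sigma$ the operators given by integration against these kernels in $\dm z$.
Thus $P_\sigma$ raises the number of variables by one. The transpose of $Q_\sigma$ is
$Q_\sigma^*f(z)=\int Q_\sigma(x,z)f(x)\,\dm x$. Finally, $E$ is multiplication by $\exp(-\pi x_n^2/2)$, where
$x_n$ is the last variable.

For a continuous function $f$ on $\R_+^n$, the notation
\[
 f\sim c\,x^{-\nu}
\]
will mean that $x^\nu f(x)$ is \emph{bounded on all of $\R_+^n$} and tends to $c$ when
$x_1/x_2,\dots,x_{n-1}/x_n$ and $x_n$ all tend to $0$. We call $c$ the leading coefficient; it may be zero.

\begin{lem}\label{lem:lead}
If $f\sim c\,x^{-\nu}$, then $Ef\sim c\,x^{-\nu}$ and
\begin{align*}
 Q_\sigma f&\sim c\prod_i\GR(\sigma+\nu_i)\cdot x^{-\nu}&&\text{if all $\sigma+\nu_i>0$},\\
 Q_\sigma^* f&\sim c\prod_i\GR(\sigma-\nu_i)\cdot x^{-\nu}&&\text{if all $\sigma-\nu_i>0$},\\
 P_\sigma f&\sim c\prod_i\GR(\sigma+\nu_i)\cdot x^{-(\nu,-\sigma)}&&\text{if all $\sigma+\nu_i>0$}.
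\end{align*}
\end{lem}

\begin{proof}
Put $u=x^\nu f$ and take the $p_i$ as variables of integration. With products and quotients of vectors taken
coordinatewise,
\begin{align*}
 x^\nu Q_\sigma f(x)&=\int u(x/p)\prod_{i<n}\phi\Bigl(\frac{x_i}{p_ix_{i+1}}\Bigr)
   \prod_ip_i^{\sigma+\nu_i}\phi(p_i)\,\dm p,\\
 z^\nu Q^*_\sigma f(z)&=\int u(pz)\prod_{i<n}\phi\Bigl(\frac{z_i}{p_{i+1}z_{i+1}}\Bigr)
   \prod_ip_i^{\sigma-\nu_i}\phi(p_i)\,\dm p.
\end{align*}
If $f$ has $n-1$ variables, then $x^{(\nu,-\sigma)}P_\sigma f(x)$ is given by the first integral, taken over
$p_1,\dots,p_{n-1}$ only. Now apply dominated convergence.
\end{proof}

\subsection{Toda operators}

Let $\theta_{x_i}=x_i\,\partial/\partial x_i$, and put
\begin{gather*}
 H^A=\sum_{i=1}^n\theta_{x_i}^2-8\pi^2\sum_{i=1}^{n-1}\Bigl(\frac{x_i}{x_{i+1}}\Bigr)^2,\qquad
 H^B=H^A-4\pi^2x_n^2,\\
 H^{(\sigma)}=H^A-\pi^2x_n^4-2\pi(\sigma-1)x_n^2.
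\end{gather*}
For $n=0$ we set $H^A=H^B=0$. If $H$ is one of these operators, $\cE(H,\nu)$ denotes the space of smooth $f$
such that $Hf=\|\nu\|^2f$ and $f\sim c\,x^{-\nu}$ for some $c$.

To integrate by parts we use the cutoffs $\chi_R=\chi(\xi/R)$. Here $\xi_i=\log x_i$, and $\chi\ge0$ is a fixed
smooth function of compact support that equals $1$ near $0$.

\begin{lem}\label{lem:toda}
Each of the following operators maps the first space to the second, provided that the inequalities required
for it in Lemma \ref{lem:lead} hold.
\begin{align*}
 {\rm(i)}\quad &P_\sigma\colon\cE(H^A,\nu)\to\cE(H^A,(\nu,-\sigma)),&
   &Q_\sigma^*\colon\cE(H^A,\nu)\to\cE(H^A,\nu).\\
 {\rm(ii)}\quad &EP_{-\sigma}\colon\cE(H^B,\nu)\to\cE(H^{(\sigma)},(\nu,\sigma)),&
   &EQ_\sigma^*\colon\cE(H^B,\nu)\to\cE(H^{(\sigma)},\nu).\\
 {\rm(iii)}\quad &Q_\sigma E\colon\cE(H^{(\sigma)},\nu)\to\cE(H^B,\nu).
\end{align*}
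\end{lem}

\begin{proof}
By Lemma \ref{lem:lead}, only smoothness and the differential equations need proof. With $q_0=q_n=0$ we have
\[
 \theta_{x_i}\log Q_\sigma=\sigma-2\pi p_i^2+2\pi q_{i-1}^2,\qquad
 -\theta_{z_i}\log Q_\sigma=\sigma-2\pi p_i^2+2\pi q_i^2.
\]
In particular $\sum_i\theta_{x_i}^2\log Q_\sigma=\sum_i\theta_{z_i}^2\log Q_\sigma$. Subtracting the squares of
the two expressions therefore gives
\[
 \sum_i(\theta_{x_i}^2-\theta_{z_i}^2)Q_\sigma=8\pi^2\sum_{i<n}(p_i^2q_i^2-q_i^2p_{i+1}^2)\,Q_\sigma .
\]
Here $p_iq_i=x_i/x_{i+1}$ and $q_ip_{i+1}=z_i/z_{i+1}$. The computation for $P_\sigma$ is the same with $p_n=0$,
except that the square $\sigma^2$ belonging to $z_n$ is absent. Hence
\begin{equation}\label{eq:kerA}
 H^A_xQ_\sigma=H^A_zQ_\sigma,\qquad H^A_xP_\sigma=(H^A_z+\sigma^2)P_\sigma .
\end{equation}
The logarithmic derivatives in the last variable also give
\[
 z_n^2(\theta_{z_n}+\sigma)Q_\sigma=2\pi x_n^2\,Q_\sigma,\qquad
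 x_n^2(\theta_{x_n}+\sigma)P_{-\sigma}=2\pi z_{n-1}^2\,P_{-\sigma},
\]
where $z_0=0$. From $E\theta_{x_n}E^{-1}=\theta_{x_n}+\pi x_n^2$ we get
$H^{(\sigma)}E=E\bigl(H^A-2\pi x_n^2(\theta_{x_n}+\sigma)\bigr)$. Therefore
\begin{equation}\label{eq:kerB}
 H^{(\sigma)}_z(E_zQ_\sigma)=H^B_x(E_zQ_\sigma),\qquad
 H^{(\sigma)}_x(E_xP_{-\sigma})=(H^B_z+\sigma^2)(E_xP_{-\sigma}).
\end{equation}

Let $K(v,w)$ be the kernel of one of the five operators, with $w$ the variable of integration, and let $f$ lie
in its source space. By \eqref{eq:kerA} and \eqref{eq:kerB}, $H_vK=H'_wK$, where $H$ is the target operator,
and $H'f=\lambda f$ with $\lambda$ the target eigenvalue.
Every derivative of $K$ in the logarithmic variables is $K$ times a polynomial in the arguments of its Gaussian
factors. As in Lemma \ref{lem:lead}, its product with $f(w)$ thus has an integrable majorant, locally uniformly
in $v$. So $\int Kf\,\dm w$ is smooth, and
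\[
 H\!\int Kf\,\dm w=\int(H'_wK)f\,\dm w=\lim_{R\to\infty}\int H'_w(\chi_RK)f\,\dm w=\lambda\int Kf\,\dm w.\qedhere
\]
\end{proof}

\subsection{A uniqueness lemma}

The next lemma is essentially \cite[Proposition 4.1]{BO}. We write the probabilistic proof in terms of the heat
kernel.

\begin{lem}\label{lem:unique}
Let $\nu_1>\dots>\nu_n>0$, and let $H=H^A$ or $H^B$. Then an element of $\cE(H,\nu)$ is determined by its leading
coefficient.
\end{lem}

\begin{proof}
Let $f\in\cE(H,\nu)$ have leading coefficient $0$, and put $u=x^\nu f$. In the coordinates $\xi_i=\log x_i$ we
have $H=\Delta-U$ with $U\ge0$, and $(\Delta-2\nu\cdot\nabla)u=Uu$. Hence
\[
 (\Delta-2\nu\cdot\nabla)(u^2)=2Uu^2+2\|\nabla u\|^2\ge0.
\]
Fix $\xi^0\in\R^n$. For $r>0$ put $k_r(\xi)=(4\pi r)^{-n/2}\exp(-\|\xi-\xi^0+2r\nu\|^2/4r)$ and
\[
 h(r)=\int u^2k_r\,d\xi=\pi^{-n/2}\int u(\xi^0-2r\nu+2\sqrt r\,\zeta)^2\exp(-\|\zeta\|^2)\,d\zeta .
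\]
Since $u$ is bounded and $\partial_rk_r=(\Delta+2\nu\cdot\nabla)k_r$, integration by parts gives
\[
 h'(r)=\lim_{R\to\infty}\int u^2\,(\Delta+2\nu\cdot\nabla)(\chi_Rk_r)\,d\xi\ge0 .
\]
As $r\to\infty$, the point $\xi=\xi^0-2r\nu+2\sqrt r\,\zeta$ satisfies $\xi_i-\xi_{i+1}\to-\infty$ and
$\xi_n\to-\infty$. Thus $h(r)\to0$ by dominated convergence, and $u(\xi^0)^2=\lim_{r\to0}h(r)\le0$.
\end{proof}

\section{Explicit formulas for Whittaker functions}\label{sec:Wh}

\subsection{Spherical Whittaker functions}\label{ss:def}

The functions in Theorem \ref{thm:main} are normalized by the following Mellin-Barnes formulas, which
\cite[Propositions 2.1, 2.5 and 2.6]{IS26} quote from earlier work.

Put $y_i=a_i/a_{i+1}$ for $i<n$. Put $y_n=a_{n-1}a_n$ in type $D$ and $y_n=a_n^2$ in type $C$. We write
$[ds]=\prod_ids_i/(4\pi\sqrt{-1})$, so that the Mellin transform $\hat g(s)=\int g(y)y^s\,\dm y$ has inverse
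$g(y)=\int\hat g(s)y^{-s}[ds]$. Then
\[
 W^A_\mu(a)=2^{n-1}a_n^{|\mu|}\int V^A_\mu(s)\prod_{i<n}y_i^{-s_i}\,[ds],\qquad
 W^X_\nu(a)=2^n\int V^X_\nu(s)\,y^{-s}\,[ds]
\]
for $X=C,D$. To define the functions $V$, let a tilde denote omission of the last coordinate, put $t_0=0$, and
put $B(\alpha,\beta)=\GR(\alpha)\GR(\beta)/\GR(\alpha+\beta)$. In type $A$ we have $V^A_\mu=1$ for $n=1$, and
\begin{equation}\label{eq:VA}
 V^A_\mu(s)=\frac12\int V^A_{\tilde\mu}(t_1,\dots,t_{n-2})\prod_{i=1}^{n-1}\GR(s_i-t_i)\GR(s_i-t_{i-1}+\mu_n)\,[dt]
\end{equation}
for $n\ge2$, where $t_{n-1}=-|\tilde\mu|$. In type $D$ we have
$V^D_\nu(s)=\GR(s_1\pm\frac{\nu_1-\nu_2}2)\GR(s_2\pm\frac{\nu_1+\nu_2}2)$ for $n=2$, and
\begin{equation}\label{eq:VD}
\begin{split}
 V^D_\nu(s)&=\int V^D_{\tilde\nu}(t)\prod_{i=1}^{n-3}B(s_i-t_i,s_{i+1}-t_{i-1})
   \prod_{i=1}^{n-2}\GR(s_i-t_{i-1}\pm\nu_n)\\
 &\times B(s_{n-2}-t_{n-2}-t_{n-1},\,s_{n-1}+s_n-t_{n-3})\\
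 &\times\GR(s_{n-1}-t_{n-2}+\tfrac{\nu_n}2)\GR(s_{n-1}-t_{n-1}-\tfrac{\nu_n}2)\\
 &\times\GR(s_n-t_{n-2}-\tfrac{\nu_n}2)\GR(s_n-t_{n-1}+\tfrac{\nu_n}2)\,[dt]
\end{split}
\end{equation}
for $n\ge3$. In type $C$,
\begin{equation}\label{eq:VC}
\begin{split}
 V^C_\nu(s)&=\int V^D_\nu(t)\prod_{i=1}^n\GR(s_i-t_{i-1})\prod_{i=1}^{n-2}\GR(s_i-t_i)\\
 &\times\GR(s_{n-1}-t_{n-1}-t_n)\GR(s_n-t_n)\,[dt].
\end{split}
\end{equation}
All contours are vertical lines far to the right. In each recursion the ${\rm Re}(s_i)$ are so large that every
gamma factor has an argument with positive real part.

As a spherical Whittaker function, $W^C_\nu$ is an eigenfunction of the radial part of the Casimir operator.
For the character $\exp\{2\pi\sqrt{-1}(u_{1,2}+\dots+u_{n,n+1})\}$ used in \cite{IS26}, this standard equation
reads
\begin{equation}\label{eq:Casimir}
 (H^A-16\pi^2a_n^4)\,W^C_\nu=(\nu_1^2+\dots+\nu_n^2)\,W^C_\nu .
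\end{equation}

\begin{lem}\label{lem:hol}
For every open ball $\Omega\subset\C^{2n}$ there is an $s_0$ such that $I^n_{\nu,\mu}(s)$ and $J^n_{\nu,\mu}(s)$
converge absolutely and are holomorphic for $(\nu,\mu)\in\Omega$, ${\rm Re}(s)>s_0$.
\end{lem}

\begin{proof}
In \eqref{eq:VA}--\eqref{eq:VC} all gamma and beta factors are bounded on the contours. For each $i$ there is a
factor $\GR(s_i-t_{i-1}+\text{const})$, which decays exponentially. By induction there is an $N$ such that each
$V$ is holomorphic in all its variables and parameters, and rapidly decreasing in vertical strips uniformly on
$\Omega$, when all ${\rm Re}(s_i)>N$. Hence the Whittaker functions are holomorphic in the parameters,
$W^A_\mu$ has at most polynomial growth in the $a_i^{\pm1}$, and $W^C_\nu$, $W^D_\nu$ are $O(y^{-c})$ whenever
all $c_i>N$. Finally, $\det a$ in type $C$, and the upper bound $a_1\cdots a_{n-1}$ for $\det a^\sharp$ in type
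$D$, are monomials with a positive exponent in every $y_i$. This gives an integrable majorant, locally
uniformly, for ${\rm Re}(s)$ large.
\end{proof}

In the rest of this section $\mu$, $\nu$ and $\sigma$ are real.

\subsection{Spherical Whittaker functions on ${\rm GL}_n(\R)$}

Part (i) below is the recursive form of Givental's integral (see \cite{GLO06}, \cite{IS07}). Part (ii) is the
eigenvalue formula for the Baxter operator (see \cite{GLO08}, \cite{IS13}).

\begin{prop}\label{prop:A}
Let $\mu_1<\dots<\mu_n$.

{\rm(i)} We have $W^A_\mu=P_{\mu_n}\cdots P_{\mu_1}1$. In particular $W^A_\mu$ is positive, and
$(\det x)^cW^A_\mu=W^A_{\mu+(c,\dots,c)}$ for $c\in\R$.

{\rm(ii)} If $\sigma+\mu_1>0$, then $Q_\sigma^*W^A_\mu=\prod_{j=1}^n\GR(\sigma+\mu_j)\cdot W^A_\mu$.
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:toda}(i), $P_{\mu_n}\cdots P_{\mu_1}1$ lies in $\cE(H^A,-\mu)$. The case $n=1$ is clear,
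so by induction we must show that $P_{\mu_n}W^A_{\tilde\mu}=W^A_\mu$. Both sides are homogeneous of degree
$|\mu|$, so we set $x_n=1$ and compare Mellin transforms in $y_i=x_i/x_{i+1}$. We have $y_i=p_iq_i$,
$z_i/z_{i+1}=q_ip_{i+1}$, $z_{n-1}=q_{n-1}$ and $\dm y\,\dm z=\dm p\,\dm q$. Insert the Mellin-Barnes integral
for $W^A_{\tilde\mu}(z)$. The integrals over $p_i$ and $q_i$ then give $\GR(s_i-t_{i-1}+\mu_n)$ and
$\GR(s_i-t_i)$, as in \eqref{eq:VA}.

(ii) By (i), the assertion is unchanged if we subtract $c$ from every $\mu_j$ and add $c$ to $\sigma$. So we may
assume that $\mu_n<0$. By Lemmas \ref{lem:lead} and \ref{lem:toda}(i), the two sides lie in $\cE(H^A,-\mu)$ and
have the same leading coefficient. Apply Lemma \ref{lem:unique}.
\end{proof}

\subsection{Spherical Whittaker functions on ${\rm SO}_{2n+1}(\R)$}

For $\nu_1>\dots>\nu_n>0$ we define a positive function $W^B_\nu$ on $\R_+^n$ by
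\begin{equation}\label{eq:WB}
 W^B_\nu=Q_{\nu_n}E^2P_{-\nu_n}W^B_{\tilde\nu},
\end{equation}
starting from the constant $1$ for $n=0$. Up to normalization this is the known recursion for the Whittaker
function on ${\rm SO}_{2n+1}(\R)$ (see \cite{GLO06}, \cite{IS13}, \cite{Nt}), but for us it is only a definition.
By Lemmas \ref{lem:lead} and \ref{lem:toda}(ii), (iii), $W^B_\nu$ lies in $\cE(H^B,\nu)$ and has leading
coefficient
\begin{equation}\label{eq:cB}
 c(\nu)\prod_{i=1}^n\GR(2\nu_i),\qquad\text{where}\quad c(\nu)=\prod_{1\le i<j\le n}\GR(\nu_i\pm\nu_j).
\end{equation}

\begin{prop}\label{prop:B}
If $\sigma>\nu_1>\dots>\nu_n>0$, then
\[
 Q_\sigma E^2Q_\sigma^*\,W^B_\nu=\prod_{i=1}^n\GR(\sigma\pm\nu_i)\cdot W^B_\nu .
\]
\end{prop}

\begin{proof}
The left side lies in $\cE(H^B,\nu)$ by Lemma \ref{lem:toda}(ii), (iii). The leading coefficients agree by Lemma
\ref{lem:lead}. Apply Lemma \ref{lem:unique}.
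\end{proof}

\subsection{Spherical Whittaker functions on ${\rm SO}_{2n}(\R)$ and ${\rm Sp}_{2n}(\R)$}

Here $n\ge2$ and $\nu_1>\dots>\nu_n>1$. We first read off the leading coefficients from \eqref{eq:VD} and
\eqref{eq:VC}. This needs only Euler's integrals for the gamma and beta functions.

\begin{lem}\label{lem:CD}
{\rm(i)} We have $W^D_\nu\ge0$ and $W^D_\nu(a_1,\dots,a_{n-1},a_n^{(-1)^n})\sim2^nc(\nu)\,a^{-\nu}$.

{\rm(ii)} We have
\begin{equation}\label{eq:CD}
 W^C_\nu(x)=\int Q_0(x,z)\,\phi(x_nz_n)\,W^D_\nu(z)\,\dm z.
\end{equation}
Moreover $W^C_\nu\ge0$ and $W^C_\nu\sim2^nc(\nu)\prod_{i=1}^n\GR(\nu_i)\cdot x^{-\nu}$.
\end{lem}

\begin{proof}
(i) Write $W^D_\nu(a_1,\dots,a_{n-1},a_n^{(-1)^n})=2^na^{-\nu}u_n(y)$. We show by induction that $u_n$ is
nonnegative and bounded, and tends to $c(\nu)$ as $y\to0$. We use the measure
\[
 dm(v,w)=\prod_{i=1}^{n-1}v_i^{\nu_i-\nu_n}w_i^{\nu_i+\nu_n}\phi(v_i)\phi(w_i)\,\dm v_i\,\dm w_i,
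\]
whose total mass is $c(\nu)/c(\tilde\nu)$.

Inverting $a_n$ exchanges $y_{n-1}$ and $y_n$. Also $a^\nu=y^\kappa$, where
\[
 \kappa_i=\nu_1+\dots+\nu_i\ \ (i\le n-2),\qquad \kappa_{n-1}=\tfrac12|\nu|-\nu_n,\qquad\kappa_n=\tfrac12|\nu| .
\]
So $\hat u_n(s)$ is obtained from $V^D_\nu$ by exchanging the last two variables if $n$ is odd, and then
evaluating at $s+\kappa$. For $n=2$ this gives $u_2(y)=\int\phi(y_1/v_1)\phi(y_2/w_1)\,dm$, and the claim
follows.

Let $n\ge3$. Exactly one of $n$, $n-1$ is odd, and either exchange has the effect of replacing $\nu_n$ by
$-\nu_n$ in the kernel of \eqref{eq:VD}. Hence $\hat u_n(s)=\int\hat u_{n-1}(t)L(s,t)\,[dt]$, where
\begin{align*}
 L(s,t)&=\prod_{i=1}^{n-3}B(s_i-t_i,\,s_{i+1}-t_{i-1}+\nu_i+\nu_{i+1})\\
 &\times B(s_{n-2}-t_{n-2}-t_{n-1},\,s_{n-1}+s_n-t_{n-3}+\nu_{n-2}+\nu_{n-1})\\
 &\times\GR(s_{n-1}-t_{n-1})\,\GR(s_n-t_{n-1})\prod_{i=1}^{n-2}\GR(s_i-t_{i-1}+\nu_i\pm\nu_n)\\
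 &\times\GR(s_{n-1}-t_{n-2}+\nu_{n-1}-\nu_n)\,\GR(s_n-t_{n-2}+\nu_{n-1}+\nu_n).
\end{align*}
We have $B(\alpha,\beta)=\int_0^1r^\alpha\bar r^{\,\beta-2}\,\dm r$ with $\bar r=\sqrt{1-r^2}$. Write the beta
factors as integrals over $r_1,\dots,r_{n-2}\in(0,1)$, the next two factors as integrals over $r_{n-1},r_n>0$,
and the remaining factors as integrals over the $v_i$ and $w_i$. We obtain
\[
 L(s,t)=\iint y^s\eta^{-t}\,\omega(r)\,\dm r\,dm(v,w),\qquad
 \omega(r)=\phi(r_{n-1})\phi(r_n)\prod_{i=1}^{n-2}\bar r_i^{\,\nu_i+\nu_{i+1}-2},
\]
where, with the convention $\bar r_0=\bar r_{n-1}=1$,
\begin{gather*}
 y_i=r_i\bar r_{i-1}v_iw_i,\qquad\eta_i=r_i\bar r_{i+1}v_{i+1}w_{i+1}\qquad(1\le i\le n-2),\\
 y_{n-1}=r_{n-1}\bar r_{n-2}v_{n-1},\qquad y_n=r_n\bar r_{n-2}w_{n-1},\qquad\eta_{n-1}=r_{n-2}r_{n-1}r_n .
\end{gather*}
For fixed $v,w$, the map $r\mapsto y$ is triangular and injective, and $\dm y=\dm r$. Regard $r$ and $\eta$ as
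functions of $(y,v,w)$, and put $\omega=0$ when $y$ is outside the image. Then
\[
 u_n(y)=\int\omega(r)\,u_{n-1}(\eta)\,dm(v,w)
\]
for almost all $y$, because by Fubini's theorem both sides have the same Mellin transform. This is enough, since
$u_n$ is continuous. Now $0\le\omega\le1$. When $y\to0$ with $v,w$ fixed, $y$ eventually lies in the image, and
$r\to0$, $\eta\to0$, $\omega\to1$. The claim follows by dominated convergence.

(ii) Let $G(x)$ be the right side of \eqref{eq:CD}. Its kernel is invariant under $z_n\mapsto z_n^{-1}$, so we may
replace $W^D_\nu$ by the function in (i). The proof of Lemma \ref{lem:lead} for $Q_0$ then gives
$G\sim2^nc(\nu)\prod_i\GR(\nu_i)\cdot x^{-\nu}$, because the extra factor $\phi(x_n^2/p_n)$ is at most $1$ and
tends to $1$. Clearly $G\ge0$.

To see that $G=W^C_\nu$, put $q_n=x_nz_n$. The type $C$ coordinates of $x$ are $y_i=p_iq_i$ $(i\le n)$. The type
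$D$ coordinates of $z$ are $q_ip_{i+1}$ $(i<n)$ and $q_{n-1}q_n$. Also $\dm y\,\dm z=\dm p\,\dm q$. Insert the
Mellin-Barnes integral for $W^D_\nu$ in $\hat G(s)$. The integrals over the $p_i$ and $q_i$ give the $2n$ gamma
factors of \eqref{eq:VC}, so $\hat G=2^nV^C_\nu$.
\end{proof}

We can now prove \eqref{eq:key}. Recall the duplication formula
\begin{equation}\label{eq:dup}
 \GR(z)\GR(z+1)=2^{1-z}\GR(2z).
\end{equation}

\begin{prop}\label{prop:CB}
Put $F_\nu(x)=W^C_\nu(x/2)$. Then $Q_1EF_\nu=4^nW^B_\nu$.
\end{prop}

\begin{proof}
By \eqref{eq:Casimir} and Lemma \ref{lem:CD}(ii), $F_\nu$ lies in $\cE(H^{(1)},\nu)$. So $Q_1EF_\nu$ lies in
$\cE(H^B,\nu)$ by Lemma \ref{lem:toda}(iii). By Lemma \ref{lem:lead} and \eqref{eq:dup}, its leading coefficient is
\[
 2^{n+|\nu|}c(\nu)\prod_{i=1}^n\GR(\nu_i)\GR(\nu_i+1)=4^nc(\nu)\prod_{i=1}^n\GR(2\nu_i).
\]
Compare with \eqref{eq:cB} and apply Lemma \ref{lem:unique}.
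\end{proof}

\section{Archimedean zeta integrals on ${\rm Sp}_{2n}\times{\rm GL}_n$}\label{sec:Sp}

It suffices to prove Theorem \ref{thm:main} for $s=0$ and real parameters with
\begin{equation}\label{eq:range}
 \mu_n>\dots>\mu_1>\nu_1>\dots>\nu_n>1.
\end{equation}
Indeed, by Proposition \ref{prop:A}(i), adding $s$ to every $\mu_j$ then gives the formulas for all real
$s\ge0$ in the range \eqref{eq:range}. This is a set with nonempty interior in $\R^{2n+1}$, so the general case
follows from the identity theorem and Lemma \ref{lem:hol}, applied to large balls $\Omega$ centered at $0$.

In the proofs below we therefore assume \eqref{eq:range}. All integrands are then nonnegative, so we may change
the order of integration freely.

\subsection{The odd orthogonal integral}

\begin{prop}[cf.\ \cite{IS13}]\label{prop:B-zeta}
For $n\ge1$ and parameters satisfying \eqref{eq:range},
\[
 \langle W^B_\nu,W^A_\mu\rangle=\frac{\prod_{1\le i,j\le n}\GR(\mu_j\pm\nu_i)}{\prod_{1\le i<j\le n}\GR(\mu_i+\mu_j)} .
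\]
\end{prop}

\begin{proof}
Use in turn \eqref{eq:WB}, Proposition \ref{prop:A}(ii), \eqref{eq:QP}, and Proposition \ref{prop:A}(ii) again:
\begin{align*}
 \langle W^B_\nu,W^A_\mu\rangle
 &=\langle E^2P_{-\nu_n}W^B_{\tilde\nu},\,Q^*_{\nu_n}W^A_\mu\rangle\\
 &=\prod_{j=1}^n\GR(\mu_j+\nu_n)\cdot\langle E^2P_{-\nu_n}W^B_{\tilde\nu},\,W^A_\mu\rangle\\
 &=\prod_{j=1}^n\GR(\mu_j+\nu_n)\cdot\langle W^B_{\tilde\nu},\,(Q^*_{-\nu_n}W^A_\mu)(\,\cdot\,,1)\rangle\\
 &=\prod_{j=1}^n\GR(\mu_j\pm\nu_n)\cdot\langle W^B_{\tilde\nu},\,W^A_\mu(\,\cdot\,,1)\rangle .
\end{align*}
For $n=1$ the last pairing is $1$. For $n\ge2$, Proposition \ref{prop:A} and \eqref{eq:PQ} give
\[
 W^A_\mu(\,\cdot\,,1)=Q_{\mu_n}E^2W^A_{\tilde\mu}
 =\prod_{i=1}^{n-1}\frac1{\GR(\mu_i+\mu_n)}\cdot Q_{\mu_n}E^2Q^*_{\mu_n}W^A_{\tilde\mu}.
\]
The operator $Q_{\mu_n}E^2Q^*_{\mu_n}$ is its own transpose. Hence, by Proposition \ref{prop:B},
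\[
 \langle W^B_{\tilde\nu},\,W^A_\mu(\,\cdot\,,1)\rangle
 =\prod_{i=1}^{n-1}\frac{\GR(\mu_n\pm\nu_i)}{\GR(\mu_i+\mu_n)}\cdot\langle W^B_{\tilde\nu},W^A_{\tilde\mu}\rangle .
\]
The assertion follows by induction on $n$.
\end{proof}

\subsection{Computation of $J^n_{\nu,\mu}(s)$}

\begin{thm}\label{thm:Sp}
For $n\ge2$, $\mu,\nu\in\C^n$ and ${\rm Re}(s)$ large,
\[
 J^n_{\nu,\mu}(s)=\frac{\prod_{j=1}^n\GR(s+\mu_j)\prod_{1\le i,j\le n}\GR(s+\mu_j\pm\nu_i)}
 {\prod_{1\le i\le j\le n}\GR(2s+\mu_i+\mu_j)} .
\]
\end{thm}

\begin{proof}
By Propositions \ref{prop:CB} and \ref{prop:A}(ii),
\[
 4^n\langle W^B_\nu,W^A_\mu\rangle=\langle EF_\nu,Q_1^*W^A_\mu\rangle
 =\prod_{j=1}^n\GR(\mu_j+1)\cdot\langle EF_\nu,W^A_\mu\rangle .
\]
The substitution $x=2a$ shows that $\langle EF_\nu,W^A_\mu\rangle=2^{n+|\mu|}J^n_{\nu,\mu}(0)$. So
\eqref{eq:dup} gives
\[
 J^n_{\nu,\mu}(0)=\prod_{j=1}^n\frac{\GR(\mu_j)}{\GR(2\mu_j)}\cdot\langle W^B_\nu,W^A_\mu\rangle,
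\]
and Proposition \ref{prop:B-zeta} finishes the proof.
\end{proof}

\section{Archimedean zeta integrals on ${\rm SO}_{2n}\times{\rm GL}_n$}\label{sec:SO}

\begin{thm}\label{thm:SO}
For $n\ge2$, $\mu,\nu\in\C^n$ and ${\rm Re}(s)$ large,
\[
 I^n_{\nu,\mu}(s)=\frac{\prod_{1\le i,j\le n}\GR(s+\mu_j\pm\nu_i)}{\prod_{1\le i\le j\le n}\GR(2s+\mu_i+\mu_j)} .
\]
\end{thm}

\begin{proof}
As before we take $s=0$ and assume \eqref{eq:range}. Since $z_n^{-2}+z_n^2+2=(z_n+z_n^{-1})^2$, we have
\[
 Q_0(x,z)\,\phi(x_nz_n)\exp(-2\pi x_n^2)=Q_0(x,z^\sharp).
\]
Insert \eqref{eq:CD} in $J^n_{\nu,\mu}(0)$ and integrate over $x$ first. By Proposition \ref{prop:A}(ii),
\[
 J^n_{\nu,\mu}(0)=2^{-n}\int W^D_\nu(z)\,(Q_0^*W^A_\mu)(z^\sharp)\,\dm z
 =\prod_{j=1}^n\GR(\mu_j)\cdot I^n_{\nu,\mu}(0).
\]
The formula now follows from Theorem \ref{thm:Sp}. This also completes the proof of Theorem \ref{thm:main}.
\end{proof}

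\section*{Statement of AI use}

This paper, including its proofs, was written by an AI system (Claude, Anthropic).

\begin{thebibliography}{GLO09}

\bibitem[BO]{BO} F. Baudoin and N. O'Connell,
\emph{Exponential functionals of Brownian motion and class-one Whittaker functions},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{47} (2011); arXiv:0809.2506.

\bibitem[BDK1]{BDK1} N. Belousov, S. Derkachov and S. Khoroshkin,
\emph{$BC$ Toda chain I: reflection operator and eigenfunctions}, arXiv:2603.16380.

\bibitem[BDK2]{BDK2} N. Belousov, S. Derkachov and S. Khoroshkin,
\emph{$BC$ Toda chain II: symmetries. Dual picture}, arXiv:2603.16387.

\bibitem[GPR]{GePS} S. Gelbart, I. Piatetski-Shapiro and S. Rallis,
\emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[GLO06]{GLO06} A. Gerasimov, D. Lebedev and S. Oblezin,
\emph{Givental integral representation for classical groups}, arXiv:math/0608152.

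\bibitem[GLO08]{GLO08} A. Gerasimov, D. Lebedev and S. Oblezin,
\emph{Baxter operator and Archimedean Hecke algebra},
Comm. Math. Phys. \textbf{284} (2008); arXiv:0706.3476.

\bibitem[GLO09]{GLO09} A. Gerasimov, D. Lebedev and S. Oblezin,
\emph{Quantum Toda chains intertwined}, arXiv:0907.0299.

\bibitem[IS07]{IS07} T. Ishii and E. Stade,
\emph{New formulas for Whittaker functions on $GL(n,\R)$}, J. Funct. Anal. \textbf{244} (2007).

\bibitem[IS13]{IS13} T. Ishii and E. Stade,
\emph{Archimedean zeta integrals on $GL_n\times GL_m$ and $SO_{2n+1}\times GL_m$},
Manuscripta Math. \textbf{141} (2013); arXiv:1102.2457.

\bibitem[IS26]{IS26} T. Ishii and E. Stade,
\emph{Archimedean zeta integrals on ${\rm SO}_{2n}\times{\rm GL}_n$ and ${\rm Sp}_{2n}\times{\rm GL}_n$},
arXiv:2610.36489.

\bibitem[Nt]{Nt} I. Nteka,
\emph{Positive temperature dynamics on Gelfand-Tsetlin patterns restricted by wall}, arXiv:1802.07359.

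\end{thebibliography}

\end{document}
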